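# Radial symmetry for the fractional Laplacian by the intermediate value theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Felmer and Wang proved that positive solutions of $(-\Delta)^\alpha u=f(u)+g$ in a ball, vanishing outside it, are radial and strictly decreasing. We give a one-page proof from the definition of the operator. The largest amount by which $u$ exceeds its reflection in a plane is either zero or bounded below. It depends continuously on the plane, so it is always zero. The same argument proves their theorems on the whole space and on systems. In the ball it also allows $f$ to be Hölder continuous with any exponent above $1/(1+2\alpha)$.

## 1. Introduction

Let $N\ge1$, $0<\alpha<1$ and $p=N+2\alpha$. Let $B$ be the open unit ball of $\mathbb R^N$. As in [FW], set

$$(-\Delta)^\alpha u(x)=\lim_{\varepsilon\to0}\int_{|y-x|>\varepsilon}\frac{u(x)-u(y)}{|x-y|^{p}}\,dy .$$

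A *classical solution* is a continuous function on $\mathbb R^N$ for which this limit exists, and the equation holds, at every point of the domain. No further regularity is assumed. The main theorem of Felmer and Wang is the following.

**Theorem 1** ([FW, Theorem 1.1]). *Let $f:[0,\infty)\to\mathbb R$ be locally Lipschitz, and let $g:B\to\mathbb R$ be radial and nonincreasing in $|x|$. Let $u$ be a classical solution of*

$$(-\Delta)^\alpha u=f(u)+g\ \text{ in }B,\qquad u>0\ \text{ in }B,\qquad u=0\ \text{ outside }B. \tag{1}$$

*Then $u$ is radial and strictly decreasing in $|x|$ in $B$.*

### Known proofs

For the Laplacian, this result goes back to Gidas, Ni and Nirenberg [GNN]. Berestycki and Nirenberg [BN] simplified the proof by using a maximum principle for domains of small measure.

For the fractional Laplacian, Birkner, López-Mimbela and Wakolbinger [BLW] treated nonnegative increasing $f$. Felmer and Wang follow [BN], using a truncation and the nonlocal Aleksandrov–Bakelman–Pucci estimate of Guillen and Schwab. Ros-Oton and Serra [RS] and Jarohs and Weth [JW] obtain small-domain principles from energy estimates. The paper [JW] also covers general kernels and nonnegative weak solutions.

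The simplest earlier approach I know is the direct method of Chen, Li and Li [CLL]. It was developed further in [CHL] and [CL], and it is the one presented in the 2026 survey [CGL]. One writes a linear inequality for the difference between $u$ and its reflection, and then makes three arguments.

1. A narrow-region estimate starts the plane moving.
2. A strong maximum principle gives a strict inequality at the critical position of the plane.
3. A compactness argument and a second estimate near the plane move it past the critical position.

### What is new

We replace these three arguments by a single inequality between two continuous functions of one real variable. Let $m(\lambda)$ be the largest amount by which $u$ exceeds its reflection in the half-space $\{x_1>\lambda\}$. Let $P(\lambda)$ be a weighted integral of the amount by which it falls short. We prove the **gap inequality**

$$m(\lambda)=0\qquad\text{or}\qquad m(\lambda)\ge c\,P(\lambda)>0,$$

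and apply the intermediate value theorem to $m/P$.

The equation is used once, at one pair of points, and that use also gives strict monotonicity. The starting step becomes the trivial fact $m(1)=0$. There is no critical plane, no separate strong maximum principle, no splitting of the cap into a compact core and a narrow remainder, and no sequence of minimum points.

The argument does not linearize the equation, and for this reason it proves more. Theorem 2 allows Hölder nonlinearities, for which the coefficient in the usual linear inequality can be unbounded. I have not found this extension in the literature. Section 4 proves the other two principal results of [FW], their Theorems 1.2 and 1.3, by the same argument.

I do not claim the pointwise estimate in the Lemma below as new. It is a variant of the estimate of Cheng, Huang and Li [CHL] at an extremum of an antisymmetric function. Its first term is the narrow-region term of [CLL], and the kernel computation behind its second term also appears in [CL]. The weight in $P$ is of the kind used in the antisymmetric Harnack inequality of [DTV]. We prove the Lemma in full, and no result from the references is used in any proof.

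## 2. Proof of Theorem 1

### Two functions of the plane

Let $u:\mathbb R^N\to[0,\infty)$ be continuous and tend to $0$ at infinity. For $\lambda>0$ and $y=(y_1,y')$, write

$$H=\{y_1>\lambda\},\qquad \bar y=(2\lambda-y_1,y'),\qquad v(y)=u(y)-u(\bar y).$$

Then $v(\bar y)=-v(y)$, and $|\bar y|<|y|$ for $y\in H$. With $v^-=\max(-v,0)$, define

$$m(\lambda)=\max_{\overline H}v,\qquad P(\lambda)=\int_H\frac{(y_1-\lambda)\,v^-(y)}{(1+|y|)^{p+2}}\,dy .$$

The maximum exists and is nonnegative, because $v$ vanishes on $\partial H$ and at infinity. The function $m$ is continuous because $u$ is uniformly continuous, and $P$ is continuous by dominated convergence. Also $P(\lambda)>0$ as soon as $v<0$ at one point of $H$.

**Lemma.** *Suppose that $x\in H$, that $v(x)=m$, and that $(-\Delta)^\alpha u$ exists at $x$ and at $\bar x$. Put $d=x_1-\lambda$ and $\kappa=2\int_{z_1>1}|z|^{-p}\,dz$. Then*

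$$(-\Delta)^\alpha u(x)-(-\Delta)^\alpha u(\bar x)\ \ge\ \frac{\kappa\,m}{d^{2\alpha}}+\frac{d\,P}{(1+|x|)^{p+2}} .$$

*Proof.* Substituting $\bar y$ for $y$ in the integral at $\bar x$ shows that the left side is the principal value of $\int_{\mathbb R^N}(m-v(y))\,|x-y|^{-p}\,dy$. Put $a=|x-y|$ and $b=|\bar x-y|=|x-\bar y|$. Folding the complement of $H$ onto $H$ turns this integral into

$$\int_H\Big(\frac{m-v}{a^p}+\frac{m+v}{b^p}\Big)dy
=2m\int_H\frac{dy}{b^p}+\int_H(m-v)\Big(\frac1{a^p}-\frac1{b^p}\Big)dy .$$

The only singular term, $(m-v)a^{-p}$, is nonnegative, so the principal value is an ordinary integral by monotone convergence.

The substitution $y=\bar x+d\,z$ shows that the first term on the right equals $\kappa m d^{-2\alpha}$. In the second term, $m-v\ge v^-$. Moreover,

$$b^2-a^2=4d(y_1-\lambda)>0,\qquad b\le|x|+|y|\le(1+|x|)(1+|y|).$$

The mean value theorem for $t\mapsto t^{-p/2}$ therefore gives

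$$\frac1{a^p}-\frac1{b^p}\ \ge\ \frac p2\cdot\frac{b^2-a^2}{b^{p+2}}\ \ge\ \frac{d\,(y_1-\lambda)}{(1+|x|)^{p+2}(1+|y|)^{p+2}} .$$

Multiply by $v^-$ and integrate over $H$. ∎

### The gap

Let $u$ solve (1), and let $L>0$ be a Lipschitz constant for $f$ on $[0,\max u]$. Let $0<\lambda\le1$. Then $P(\lambda)>0$, because $u$ vanishes at $(\lambda+1)e_1$ and is positive at the reflected point $(\lambda-1)e_1$.

We claim that there is $c>0$, independent of $\lambda$, such that

$$v\ge0\ \text{ somewhere in }H\cap B\quad\Longrightarrow\quad m(\lambda)\ge c\,P(\lambda). \tag{2}$$

At points of $\overline H$ outside $H\cap B$ we have $v\le0$. So under the hypothesis of (2), the maximum $m$ is attained at some $x\in H\cap B$. Since $|\bar x|<|x|$, we have $\bar x\in B$ and $g(x)\le g(\bar x)$. The Lemma and the equation give

$$\frac{\kappa\,m}{d^{2\alpha}}+\frac{d\,P}{2^{p+2}}\ \le\ f(u(x))-f(u(\bar x))\ \le\ Lm . \tag{3}$$

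The second term is positive, so $m>0$. The first term then gives $d\ge(\kappa/L)^{1/(2\alpha)}$. Inserting this in the second term proves (2), with $c=2^{-p-2}L^{-1}(\kappa/L)^{1/(2\alpha)}$.

### Conclusion

The hypothesis of (2) holds whenever $m(\lambda)>0$. Hence the continuous function $m/P$ on $(0,1]$ takes no value in $(0,c)$. It vanishes at $\lambda=1$, where $H\cap B$ is empty. By the intermediate value theorem it vanishes identically. So the hypothesis of (2) never holds, that is,

$$u(x)<u(\bar x)\qquad\text{for all }\lambda\in(0,1]\text{ and }x\in H\cap B. \tag{4}$$

This is true in every orthonormal coordinate system centred at $0$. Given $|z|<|x|<1$, take

$$e_1=\frac{x-z}{|x-z|},\qquad \lambda=\frac{x_1+z_1}{2}=\frac{|x|^2-|z|^2}{2|x-z|}\in(0,1).$$

Then $x\in H$ and $\bar x=z$, so $u(x)<u(z)$. By continuity, $u(x)\le u(z)$ when $|z|=|x|$, and exchanging $x$ and $z$ gives equality. This proves Theorem 1. ∎

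## 3. Hölder nonlinearities and other domains

**Theorem 2.** *Theorem 1 remains true if, instead of being locally Lipschitz, $f:(0,\infty)\to\mathbb R$ satisfies*

$$f(t)-f(s)\le L(t-s)^\beta\qquad(0<s<t\le\max u)$$

*for some $L>0$ and some $\beta$ with $1/(1+2\alpha)<\beta\le1$.*

*Proof.* Inequality (3) now holds with $Lm^\beta$ on the right. Again $m>0$. The first term gives $d\ge(\kappa m^{1-\beta}/L)^{1/(2\alpha)}$. The second term then gives

$$m^\theta\ge c\,P,\qquad\text{where }\ \theta=\beta-\frac{1-\beta}{2\alpha}>0 .$$

Conclude as before, with $m^\theta/P$ in place of $m/P$. ∎

**Other domains** ([FW, Theorem 3.1]). Let $\Omega$ be a nonempty bounded open set, symmetric about $\{x_1=0\}$, whose intersection with each line parallel to $e_1$ is an interval or empty. Let $g$ be even in $x_1$ and nonincreasing in $|x_1|$, and let $f$ be as in Theorem 1 or 2. Then every classical solution of (1), with $\Omega$ in place of $B$, is even in $x_1$ and strictly decreasing in $|x_1|$ in $\Omega$.

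To see this, fix a nonempty section $(-r,r)\times\{z'\}$ of $\Omega$. Given $\lambda>0$, choose $z=(z_1,z')$ with $-r<z_1<\min(0,2\lambda-r)$. Then $z\in\Omega$ and $\bar z\in H\setminus\Omega$, so $P(\lambda)>0$.

For $x\in H\cap\Omega$ we have $|\bar x_1|<x_1$, so $\bar x\in\Omega$ and $g(x)\le g(\bar x)$. The gap inequality follows as before, with $(1+\sup_\Omega|x|)^{p+2}$ in place of $2^{p+2}$. Since $m(\lambda)=0$ for large $\lambda$, we obtain $u(x)<u(\bar x)$ for every $\lambda>0$ and $x\in H\cap\Omega$. The same holds with $-e_1$ in place of $e_1$, and the assertion follows by continuity.

## 4. The whole space and systems

**Theorem 3.** *Let $f$ be locally Lipschitz on $(0,\infty)$. Suppose that, for some $C,\gamma,s_0>0$,*

$$f(t)-f(s)\le C(s+t)^\gamma(t-s)\qquad(0<s<t<s_0). \tag{5}$$

*Let $u$ be a positive classical solution of $(-\Delta)^\alpha u=f(u)$ in $\mathbb R^N$, with $u(x)=o(|x|^{-2\alpha/\gamma})$ at infinity. Then $u$ is radial and strictly decreasing about some point.*

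This contains [FW, Theorem 1.2], which assumes $u=O(|x|^{-k})$ with $k>\max\{2\alpha/\gamma,\ N/(\gamma+2)\}$. It also contains [FW, Theorem 4.1], where $f$ is decreasing near $0$, so that (5) holds for every $\gamma$. The decay assumption is used as in the "decay at infinity" principle of [CLL].

*Proof.* Translate so that $u(0)=M:=\max u$. There is $L>0$ such that

$$f(t)-f(s)\le L\,t^\gamma(t-s)\qquad(0<s\le t\le M).$$

For $t<s_0$ this follows from (5). For $t\ge s_0$ it holds because the difference quotients of $f$ are bounded above on $(0,s_0/2]$ and on $[s_0/2,M]$, hence on $(0,M]$.

Let $q$ be a maximum point of $u$ with the largest first coordinate, so that $q_1\ge0$. Put $I=(q_1/2,\infty)$. For $\lambda\in I$, the point $2\lambda e_1\in H$ is not a maximum point, while its reflection $0$ is. Hence $P>0$ on $I$.

Let $\lambda\in I$, and suppose that $v\ge0$ somewhere in $H$. Then $m$ is attained at some $x\in H$, and the Lemma gives

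$$\frac{\kappa\,m}{d^{2\alpha}}+\frac{d\,P}{(1+|x|)^{p+2}}\le L\,u(x)^\gamma\,m .$$

Thus $m>0$ and $\kappa\le L\,u(x)^\gamma d^{2\alpha}$. Since $u\le M$, this gives $d\ge d_0>0$. Since $d<|x|$ and $u(x)^\gamma|x|^{2\alpha}\to0$ at infinity, it also gives $|x|\le R$. Here $d_0$ and $R$ do not depend on $\lambda$. It follows that $\lambda<R$ and that $m\ge cP$, with $c=d_0(1+R)^{-p-2}/(LM^\gamma)$.

So on $I$ the continuous function $m/P$ takes no value in $(0,c)$, and it vanishes for $\lambda\ge R$. It therefore vanishes on $I$, and consequently $v<0$ in $H$ for every $\lambda\in I$.

Since $v(q)\ge0$, we have $q_1\le\lambda$ for every $\lambda>q_1/2$. This forces $q_1=0$. Hence $u(x)<u(\bar x)$ for every $\lambda>0$ and $x\in H$. The direction $e_1$ was arbitrary, and we conclude as after (4). ∎

**Theorem 4** ([FW, Theorem 1.3]). *For $i=1,2$, let $\alpha_i\in(0,1)$, let $f_i$ be locally Lipschitz and nondecreasing on $[0,\infty)$, and let $g_i$ be radial and nonincreasing in $|x|$. Let $u_1,u_2$ be positive in $B$, vanish outside $B$, and form a classical solution of*

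$$(-\Delta)^{\alpha_1}u_1=f_1(u_2)+g_1,\qquad(-\Delta)^{\alpha_2}u_2=f_2(u_1)+g_2\qquad\text{in }B.$$

*Then $u_1$ and $u_2$ are radial and strictly decreasing in $|x|$ in $B$.*

*Proof.* Define $p_i,\kappa_i,v_i,m_i,P_i$ from $u_i$ and $\alpha_i$ as in Section 2. Put $m=\max(m_1,m_2)$ and $P=\min(P_1,P_2)$. These are continuous on $(0,1]$, with $P>0$ and $m(1)=0$.

By the assumptions on $f_i$, there is $L>0$ such that $f_i(t)-f_i(s)\le L\max(t-s,0)$ for all $s,t$ in the ranges of $u_1$ and $u_2$. So whenever $m_i$ is attained at a point $x\in H\cap B$, the Lemma gives

$$\frac{\kappa_i\,m_i}{d^{2\alpha_i}}+\frac{d\,P_i}{2^{p_i+2}}\le Lm . \tag{6}$$

If $m>0$, choose $i$ with $m_i=m$. Then (6) gives $m\ge cP$ exactly as (3) did, with $c>0$ independent of $\lambda$. By the intermediate value theorem, $m\equiv0$.

If $v_i\ge0$ at some point of $H\cap B$, then $m_i=0$ is attained there, and (6) gives $dP_i\le0$, which is false. So (4) holds for both $u_1$ and $u_2$, and we conclude as before. ∎
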